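# Graph Neural Networks Learn the Bayes Estimator for Brown–Resnick Processes at Irregular Locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph neural networks (GNNs) are used to approximate Bayes estimators in spatial models with intractable likelihoods. It has been unclear how large the network and the training set must be, and whether a network that sees only local neighbourhoods can match the Bayes estimator at all. We answer these questions for the Brown–Resnick max-stable process. For data sets with $N$ observations, a GNN whose width, depth and number of training simulations are polylogarithmic in $N$ recovers the exact posterior quantiles, with high probability, to any prescribed fraction of a posterior standard deviation. The guarantee holds for a single field or any number of replicates. It is uniform over a class of irregular designs that includes Poisson and Matérn cluster patterns on growing domains. The main step is to show that the score of the full likelihood is, up to a small error, a sum of scores of bounded blocks. We also obtain a Bernstein–von Mises theorem for the full likelihood that is uniform over designs.

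## 1 Introduction

A neural Bayes estimator is a network trained on simulations to minimise the Bayes risk. Sainsbury-Dale et al. (2025) used GNNs to apply one such estimator across many spatial configurations, and found a large gain over pairwise likelihood for a max-stable model. They asked which conditions on width, depth and the number of simulations place the trained estimator in an $\varepsilon$-ball around the true Bayes estimator with high probability. With $N$ observations, the informative radius is $\varepsilon/\sqrt N$, since any two consistent estimators eventually lie within a fixed distance of each other.

Existing theory does not cover this setting. Rödder et al. (2025) give conditions for consistency and efficiency with independent replicates at fixed locations. Jiang et al. (2026) prove efficiency of DeepSets estimators for independent observations. Li and Tang (2026) bound the error of learned summary statistics with a simulation budget polynomial in the sample size. For independent data, the score is a sum over observations, which is what makes averaging features effective. A single spatial field need not have this structure.

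The difficulty is acute for max-stable processes, whose likelihood is a sum over all partitions of the sites. Asymptotic theory for this likelihood is available for fixed sites and many replicates (Dombry et al., 2017). On growing domains there is theory for pairwise likelihood (Davis et al., 2013). The efficiency of higher-order and Vecchia likelihoods has been studied numerically (Castruccio et al., 2016; Huser et al., 2022).

In this work we prove the requested guarantee for the Brown–Resnick process, with polylogarithmic network size and simulation budget. It rests on a structural result: on irregular designs, bounded blocks carry almost all the information in the full likelihood. We require neither a stationary design nor weak dependence between neighbouring sites. The proof uses max-stability to split the field into independent pieces, each close in law to a shifted copy of the field and visible only on one block.

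Several ingredients come from earlier work. Splitting a max-stable vector by a constant factor underlies the semigroup of Costacèque-Cecchi and Decreusefond (2025); our factor varies in space. Shifting a grid to obtain cheap separators follows Baker (1994). Blockwise neural summaries are used by Kang et al. (2026). Dehaene (2019) and Kasprzak et al. (2022) obtain Gaussian approximations of posteriors from functional inequalities.

Section 2 specifies the model, the designs and the estimator. Section 3 states the results, and Section 4 discusses their scope. The proofs are in Appendices A–D.

## 2 Methodology

We describe the model in Section 2.1, the designs in Section 2.2, and the network and its training in Section 2.3.

### 2.1 The Brown–Resnick model

On Gumbel margins, the Brown–Resnick process (Kabluchko et al., 2009) is
$$
Z(s)=\max_{k\ge1}\{t_k+G_k(s)-\gamma_\theta(s)\},\qquad \gamma_\theta(s)=(\|s\|/\rho)^\alpha,\qquad s\in\mathbb R^2 .
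$$
Here $\{t_k\}$ is a Poisson process with intensity $e^{-t}dt$. The $G_k$ are independent centred Gaussian processes with $G_k(0)=0$ and semivariogram $\gamma_\theta$.

The parameter $\theta=(\rho,\alpha)'$ has an arbitrary prior density $\pi$ on a compact rectangle $\Theta\subset(0,\infty)\times(0,2)$. We fix a rectangle $\Theta^+=[\rho_0,\rho_1]\times[\alpha_0,\alpha_1]\subset(0,\infty)\times(0,2)$ containing $\Theta$ in its interior.

### 2.2 Irregular designs

A design $S$ lists the distinct sites observed in each of $m\ge1$ independent replicates. The sites may differ between replicates, and $N$ is their total number. Let $d_{ij}$ be the distance between sites $i$ and $j$, with $d_{ij}=\infty$ across replicates, and put $r_i=\min(1,\min_{j\ne i}d_{ij})$.

Fix $\beta\in(\alpha_1,\alpha_1+\frac12]$ and $\iota\in(0,\frac14)$ with $\beta(1+\iota)<2$. We measure crowding near site $i$ by $w_i=n_iv_i^2$, where
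$$
n_i=\sum_j\frac1{(1+d_{ij})^3},\qquad v_i=1+\sum_{j\ne i}\frac{\min(1,d_{ij})^{\alpha_1}}{(1+d_{ij})^3\,(r_ir_j)^{\beta/2}} .
$$
Deleting sites cannot increase $w_i$. Given a constant $C_0$, we call $S$ *admissible* if:

* **(D1)** $N^{-1}\sum_iw_i^{1+\iota}\le C_0$.
* **(D2)** At least $N/C_0$ sites $i$ have partners $j,k$ with $d_{ij}\ge1/C_0$ and $d_{ij}+1/C_0\le d_{ik}\le C_0$.

Condition (D1) limits the average crowding, and (D2) ensures that both parameters can be estimated. Neither restricts the shape of the domain or the size of its gaps.

**Proposition 1.** *For a suitable $C_0$, condition (D1) holds for all designs with a given minimum separation. For any stationary Poisson or Matérn cluster process, there is a $C_0$ such that, almost surely, its restriction to $[0,t]^2$ is admissible for all large $t$.*

### 2.3 Architecture and training

The graph depends on one large number $L$. Put $\kappa=L^{-\alpha_0/16}$ and $\delta=L^{-5/(\beta-\alpha_1)}$. For each replicate, tile the plane by squares of side $L$. Each tile has a concentric *inner square* of side $(1-2\kappa)L$ and a concentric *core* of side $(1-4\kappa)L$. Among the shifts $(t,t)$ of the tiling with $t\in\kappa L\mathbb Z\cap[0,L)$, take the first that minimises the number of sites outside the cores.

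The sites in an inner square form a *block* $B$ if there is at least one of them and all have $r_i\ge\delta$. A block thus has $O(L^2/\delta^2)$ sites, whatever $N$ is. The neighbourhood $\mathcal N(i)$ is the block containing $i$, or is empty if there is none.

Divide each tile into equal square cells of diameter at most $\delta/4$. The feature vector $x_j$ contains $\exp(-e^{-Z_j})$, the position of site $j$ in its tile scaled to $[0,1]^2$, and the indicator vector of its cell. The estimator has one propagation step, a mean readout and a mapping module:
$$
\hat\theta(Z,S)=F_3\Big(\frac1N\sum_{i}F_2\Big(\sum_{j\in\mathcal N(i)}F_1(x_j)\Big),\;N^{-1/2}\Big),\tag{1}
$$
with the output projected onto $\Theta^+$. Let $\mathcal F_W$ be the class of such estimators in which $F_1,F_2,F_3$ are ReLU multilayer perceptrons of width and depth $W$, with weights and biases in $[-e^W,e^W]$.

Fix $\tau\in(0,1)$, and let $\ell_\tau(x,a)=(a-x)\{\mathbb I(a>x)-\tau\}$ be the quantile loss. We train with
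$$
\mathcal L(\hat\theta)=\sqrt N\sum_{k=1}^2\ell_\tau(\theta_k,\hat\theta_k).
$$
The factor $\sqrt N$ puts data sets of different sizes on one scale. It does not change the Bayes estimator $\hat\theta^\star$, which is the vector of marginal $\tau$-quantiles of the exact posterior. The case $\tau=1/2$ corresponds to absolute-error loss.

The empirical risk is the average of $\mathcal L$ over $K$ independent simulations of $(\theta,S,Z)$. In each, $\theta\sim\pi$ and $S\sim\Omega$ are independent, where $\Omega$ is a distribution on designs.

## 3 Theoretical results

Section 3.1 gives the guarantee for the trained estimator. Sections 3.2 and 3.3 give the two results about the full likelihood on which it rests.

### 3.1 Network size and number of simulations

**Theorem 1.** *For every $\varepsilon>0$ there are positive constants $L,N_0,C_1,\varepsilon_1$, depending only on $\varepsilon,\tau,\pi,\Theta^+,\beta,\iota,C_0$, with the following property. Let $\Omega$ be any distribution on admissible designs with $N_0\le N\le N_1$, let $\zeta\in(0,1)$, and suppose that*
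$$
W\ge(\log N_1)^{C_1},\qquad K\ge W^6/\zeta .
$$
*Then, with probability at least $1-\zeta$ over the training set, every $\hat\theta\in\mathcal F_W$ whose empirical risk is within $\varepsilon_1$ of the infimum satisfies*
$$
\Pr\Big(\|\hat\theta(Z,S)-\hat\theta^\star(Z,S)\|>\frac{\varepsilon}{\sqrt N}\Big)\le\varepsilon
$$
*for a new draw of $(\theta,S,Z)$.*

By Theorem 3 below, the posterior has spread of order $N^{-1/2}$, so the error is an arbitrarily small fraction of the posterior uncertainty. The constants do not depend on $\Omega$. The same size and budget therefore suffice for one fixed design and for a mixture of configurations, sample sizes and numbers of replicates.

### 3.2 Locality of the score

Let $U=\nabla_\theta\log p_\theta(Z)$ be the score of the full likelihood. Let $U_B$ be the score of the marginal likelihood of the data $Z_B$ in block $B$.

**Theorem 2.** *Let $c_0=\alpha_0\iota/\{64(1+\iota)\}$. There are constants $C$ and $L_0$ such that, for all $L\ge L_0$, all $\theta\in\Theta^+$ and all designs satisfying (D1),*
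$$
\mathbb E_\theta\Big\|U-\sum_BU_B\Big\|^2\le CL^{-c_0}N .
$$

This does not follow from mixing alone, even from finite-range dependence. For example, take independent $V_k$ uniform on $\mathbb R/\mathbb Z$ and independent $b_k\sim\mathrm{Bernoulli}(\theta)$, and set
$$
Z(2k)=V_k,\qquad Z(2k+1)=\sqrt2\,b_k+V_k-V_{k+1}\pmod 1 .
$$
The design $\{0,1,3,\dots,2n-1,2n\}$ reveals $\sum_{0\le k<n}b_k$ and has Fisher information $n/\{\theta(1-\theta)\}$. Yet the observations on any proper subset of it are independent and uniform.

### 3.3 The posterior distribution

Let $X_B$ be $Z_B$ discretised at finitely many thresholds, which depend on $L$ but not on the design (Appendix B). Let $q_t(X_B)$ be its probability under parameter $t$. Define
$$
\Lambda(t)=\frac1N\sum_B\log q_t(X_B),\qquad J(t)=\frac1N\sum_B\mathrm{Var}_t\{\nabla\log q_t(X_B)\},
$$
and let $T$ maximise $\Lambda$ over $\Theta^+$.

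**Theorem 3.** *For all large $L$ and all admissible designs, the eigenvalues of $J(t)$, $t\in\Theta^+$, lie in a fixed compact subset of $(0,\infty)$. Moreover, for every $\varepsilon>0$ and every sufficiently large $L$, there is an $N_0$ such that all admissible designs with $N\ge N_0$ satisfy*
$$
\mathbb E\,\big\|\Pi(\cdot\mid Z,S)-\mathrm{Gau}\big(T,\{NJ(T)\}^{-1}\big)\big\|_{\rm TV}\le\varepsilon .
$$
*Here $\Pi(\cdot\mid Z,S)$ is the exact posterior, and the expectation is over $\theta\sim\pi$ and $Z$.*

Thus a composite likelihood that costs $O(N)$ operations to evaluate reproduces full-likelihood Bayesian inference to any fixed accuracy.

## 4 Conclusion

For the Brown–Resnick process, local propagation followed by averaging loses an arbitrarily small fraction of the information. Polylogarithmically many weights and simulations then suffice to learn the Bayes estimator on the scale of its own uncertainty.

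The results have four limitations. First, (D1) allows growing domains and growing numbers of replicates, but excludes infill asymptotics, where composite likelihoods behave differently (Chenavier and Robert, 2025). Second, we do not cover the non-ergodic Schlather model used by Sainsbury-Dale et al. (2025), and architecture (1) uses within-block positions where theirs uses only distances. Third, we assume that training nearly minimises the empirical risk, and do not analyse gradient descent. Fourth, $C_1$ and $N_0$ are not explicit and can be very large, so Theorem 1 describes scaling in $N$ and is not a tuning rule.

## Appendix A: Proof of Theorem 2

In all appendices, $L$ is large, and $c,C$ denote positive constants that do not depend on $L$, $\theta$ or the design. In this appendix we fix one coordinate of $\theta$. A dot denotes the derivative in that coordinate, and $U,U_B$ denote the corresponding scores. We write $\gamma_{ij}=(d_{ij}/\rho)^\alpha$ and $m_i=r_i^{-\alpha/2}$.

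### A.1 Exceptional sites

Put $\eta=\kappa^{\iota/(2+2\iota)}$, so that $\kappa\le\eta^2$ and $\eta^{-1}\le\kappa L$. Call a site *exceptional* unless it belongs to a block and lies in its core.

Averaging over the shifts shows that at most $C\kappa N$ sites lie outside the cores. If $r_i<1$, the nearest-neighbour term gives $v_i\ge r_i^{\alpha_1-\beta}/8$. Hence at most $CL^{-5}N$ inner squares contain a site with $r_i<\delta$. The squared numbers of sites in the inner squares sum to at most $CL^3\sum_in_i\le CL^3N$. By Cauchy–Schwarz, the discarded squares contain at most $CN/L$ sites. Hölder's inequality and (D1) now give
$$
\sum_{i\ \rm exceptional}w_i\le C\eta^2N .\tag{2}
$$

### A.2 The exponent measure

Consider one replicate with $n\ge2$ sites; a single site has score zero. The data are the coordinatewise maximum of a Poisson process $\Phi$ on $\mathbb R^n$. Its intensity $\mu$ is the image of $e^{-t}dt\otimes\mathrm{law}(G)$ under $(t,G)\mapsto t\mathbf 1+G-\mathrm{diag}(\Sigma)/2$. Here $G\sim\mathrm{Gau}(0,\Sigma)$ is any Gaussian vector with semivariogram $(\gamma_{ij})$.

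For each $i$, the measure $\mu$ is the product of $e^{-y_i}dy_i$ and a Gaussian law $P_i$ for $y-y_i\mathbf 1$. This law has mean $(-\gamma_{ij})_j$ and the covariance of $G-G_i\mathbf 1$ (Engelke et al., 2015). So $\mu$ has a positive density $\lambda$, and $\log\lambda$ is quadratic with Hessian $-Q$, where
$$
\|h\|_Q^2:=h'Qh=\sup_{a\ne0,\ a'\mathbf 1=0}\frac{(a'h)^2}{\mathrm{Var}(a'G)} .
$$
Take $\Sigma_{ij}=A-\gamma_{ij}$ for a large constant $A$. The heat equation for Gaussian densities gives
$$
\dot\lambda=-\sum_{i<j}\dot\gamma_{ij}\,\partial_i\partial_j\lambda .\tag{3}
$$

If $a'\mathbf 1=0$, then $\mathrm{Var}(a'G)=c_\theta\int|\sum_ja_je^{\mathrm i\omega's_j}|^2\|\omega\|^{-2-\alpha}d\omega$, with $c_\theta\ge c$. Let $h_j=H(s_j)$ for a smooth, compactly supported $H$. Fourier inversion and Cauchy–Schwarz give $\|h\|_Q^2\le C\int|\hat H|^2\|\omega\|^{2+\alpha}d\omega$. Suppose that $H$ is supported in a square of side $t$ and that $t^k\|\nabla^kH\|_\infty\le A$ for $k=0,1,2$. Since $2+\alpha\le4$, rescaling yields
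$$
\|h\|_Q\le CAt^{-\alpha/2}.\tag{4}
$$
A bump of width $r_i$ gives $Q_{ii}\le Cm_i^2$, and hence $|Q_{ij}|\le Cm_im_j$.

Call a function of $y$ *invariant* if adding a multiple of $\mathbf 1$ to $y$ leaves it unchanged. The translate of $\mu$ by $h$ is $R_h\mu$, where
$$
R_h(y)=\frac{\lambda(y-h)}{\lambda(y)}=\exp\{-h'\nabla\log\lambda(y)-\|h\|_Q^2/2\}
$$
is invariant. Computing the mass of $\{y_i>0\}$ gives $\int R_h\,dP_i=e^{h_i}$. Thus $-h'\nabla\log\lambda\sim\mathrm{Gau}(h_i,\|h\|_Q^2)$ under $P_i$. For $\|h\|_Q\le1$, $q<\infty$ and all $i,k$, it follows that
$$
\|\partial_k\log\lambda\|_{L^q(P_i)}\le C_qm_k,\qquad \|R_h-e^{h_i}\|_{L^q(P_i)}\le C_qe^{h_i}\|h\|_Q .\tag{5}
$$
Also $\partial_kR_h=(Qh)_kR_h$, with $|(Qh)_k|\le Cm_k\|h\|_Q$.

The distribution function of $Z$ is $e^{-V}$, where
$$
V(z)=\mu\{y\not\le z\}=\sum_ie^{-z_i}P_i(y_j-y_i\le z_j-z_i\text{ for all }j).\tag{6}
$$
In particular, $Z$ has a positive density $p_\theta$ that is smooth in $(z,\theta)$.

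For bounded measurable $g$, put $\Delta_yg=g(Z\vee y)-g(Z)$. Then
$$
\mathbb E[g(Z)U]=\mathbb E\int\Delta_yg\;\dot\lambda(y)\,dy .\tag{7}
$$
Indeed, the right side is the integral of $g$ against a finite signed measure, because $\mathbb Ee^{-Z_i}=1$ and $\dot\lambda/\lambda\in L^1(P_i)$ for every $i$. Taking $g=\mathbb I(\cdot\le z)$ shows that this measure has distribution function $-\dot Ve^{-V}$, so its density is $\dot p_\theta$. Integrating out the coordinates outside $B$ in (7) gives $\mathbb E[U\mid Z_B]=U_B$.

### A.3 Censoring by a background field

Split off from $\Phi$ an independent Poisson process $\Phi_0$ with intensity $\eta\mu$, and let $Z^0$ be its maximum. Then $\mathbb Ee^{-Z_i^0}=1/\eta$. Put $\bar\mu=\mathrm{law}(Z^0)\otimes\mu$ and $A_i=\{y_i>Z_i^0-1\}$.

Fix a smooth $\chi$ that is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. With $\chi_i=\chi(y_i-Z_i^0)$, define
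$$
f_u^{ij}=-\lambda^{-1}\partial_i\partial_j(\chi_i\chi_j\,u\lambda),\qquad f=\sum_{i<j}\dot\gamma_{ij}f_1^{ij}.
$$
The next lemma holds for any value of $\eta\in(0,\frac12]$.

**Lemma 1.** *Let $u$ be $1$, $R_h$ or $1-R_h$, where $h\le0$ and $\|h\|_Q\le1$.*

*(i) If $D$ is a bounded function of $y\vee Z^0$ that vanishes for $y\le Z^0$, then $\int Df_u^{ij}d\mu=-\int D\,\partial_i\partial_j(u\lambda)\,dy$.*

*(ii) We have $|f_u^{ij}|\le\mathbb I_{A_i\cap A_j}M$ for an invariant $M$ with $\|M\|_{L^q(P_i)}\le C_qm_im_j$ for all $q<\infty$. The same holds for $f^{ij}_{R_h}/R_h$. For $u=1-R_h$, the bound gains the factor $1-e^{h_i}+\|h\|_Q$.*

*(iii) Suppose $|g^{ij}|\le\mathbb I_{A_i\cap A_j}M_{ij}$, where $M_{ij}$ is invariant and $\|M_{ij}\|_{L^4(P_i)}\le a_i(1+d_{ij})m_im_j$. Then*
$$
\int\Big(\sum_{i<j}\dot\gamma_{ij}g^{ij}\Big)^2d\bar\mu\le\frac C\eta\sum_ia_i^2w_i .
$$

*Proof.* (i) Write $1-\chi_i\chi_j=(1-\chi_i)+(1-\chi_j)\chi_i$. On the support of $1-\chi_i$, the function $D$ does not depend on $y_i$. Integrating first in $y_i$ therefore gives $\int D\,\partial_i\partial_j\{(1-\chi_i)u\lambda\}\,dy=0$. The second term vanishes on integrating in $y_j$. Fubini's theorem applies by (5), since $D$ vanishes outside $\bigcup_k\{y_k>Z_k^0\}$.

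(ii) Expand by Leibniz's rule and bound the derivatives of $\chi$ by constants. Then apply Hölder's inequality, (5), and the bounds on $Q_{ij}$ and $(Qh)_k$.

(iii) For invariant $M$ we have $\int_{A_i}M\,d\bar\mu=(e/\eta)\int M\,dP_i$. Integrating in $y_i$ and bounding a minimum by a geometric mean gives
$$
\bar\mu(A_i\cap A_k)\le e\,\mathbb Ee^{-(Z_i^0+Z_k^0)/2}\int e^{(y_k-y_i)/2}dP_i\le\frac e\eta\,e^{-\gamma_{ik}/4}.
$$
Hence $\bar\mu(A_i\cap A_j\cap A_k\cap A_l)\le(e/\eta)e^{-(\gamma_{ij}+\gamma_{ik}+\gamma_{kl})/12}$. Expand the square and use Hölder's inequality with exponents $(2,4,4)$. The integral is at most
$$
\frac e\eta\sum_{i,k}a_i\tilde v_i\,a_k\tilde v_k\,e^{-\gamma_{ik}/24},\qquad \tilde v_i=\sum_{j\ne i}|\dot\gamma_{ij}|(1+d_{ij})m_im_je^{-\gamma_{ij}/24}.
$$
For $d_{ij}\le1$, the inequality $r_ir_j\le d_{ij}^2$ gives
$$
|\dot\gamma_{ij}|m_im_j\le C(1+|\log d_{ij}|)\Big(\frac{d_{ij}^2}{r_ir_j}\Big)^{\alpha_1/2}\le\frac{Cd_{ij}^{\alpha_1}}{(r_ir_j)^{\beta/2}} .
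$$
For $d_{ij}>1$, the exponential factor dominates every power of $d_{ij}$. Thus $\tilde v_i\le Cv_i$. The claim follows from $2xy\le x^2+y^2$ and $\sum_ke^{-\gamma_{ik}/24}\le Cn_i$. ∎

For a Poisson process $\Phi^*$ with intensity $\mu^*$, write $I(\phi;\Phi^*)=\sum_{y\in\Phi^*}\phi(y)-\int\phi\,d\mu^*$. Its second and fourth moments are $\int\phi^2d\mu^*$ and $\int\phi^4d\mu^*+3(\int\phi^2d\mu^*)^2$. If $\Phi^*$ is an independent component of $\Phi$, the Mecke formula (Last and Penrose, 2017, Ch. 4) gives
$$
\mathbb E[g(Z)I(\phi;\Phi^*)]=\mathbb E\int\Delta_yg\;\phi\,d\mu^* .\tag{8}
$$
We use these facts conditionally on $\Phi_0$.

First take $\eta=\frac12$. By (3), (7), (8) and Lemma 1(i), $U=\mathbb E[I(2f;\Phi\setminus\Phi_0)\mid Z]$. Apply Lemma 1 to the whole design, and to each block viewed as a design of its own:
$$
\mathbb EU^2\le CN,\qquad\sum_B\mathbb EU_B^2\le CN,\qquad\|U_B\|_4\le L^b .\tag{9}
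$$
For the last bound, each pair contributes at most $C|\dot\gamma_{ij}|m_im_j\eta^{-1/2}$ to the $L^4$ norm. A block has at most $C(L/\delta)^4$ pairs, with $|\dot\gamma_{ij}|\le CL^2$ and $m_i\le1/\delta$. We fix the constant $b$ so that these contributions sum to at most $L^b$ whenever $\eta\ge1/L$.

### A.4 Splitting the field into local pieces

Return to the value of $\eta$ in Section A.1. For each block choose smooth functions $H_{B,k}:\mathbb R^2\to[0,1]$. The function $H_{B,0}$ is $1$ on the core and $0$ outside the inner square. For $k\ge1$, $H_{B,k}$ is $1$ on the concentric square of side $2^kL$ and $0$ outside that of side $2^{k+1}L$. With $a=8b+9$, put
$$
h_B(i)=\log(1-3\eta)-a\log L\sum_{k\ge0}\{1-H_{B,k}(s_i)\},\qquad R_B=R_{h_B}.
$$
The sum is finite on the design. In (4) we may take $A=C\kappa^{-2}$ for $k=0$ and $A=C$ for $k\ge1$. Since constant vectors have zero $Q$-seminorm,
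$$
\|h_B\|_Q\le C\kappa^{-2}L^{-\alpha_0/2}\log L\le\eta^2 .
$$

If $i\notin B$, then $e^{h_B(i)}\le L^{-a}$. This improves to $L^{-a(k+1)}$ outside the square of side $2^{k+1}L$. Summing over tiles gives
$$
\sum_{B\not\ni i}e^{h_B(i)}\le CL^{-a},\qquad\sum_Be^{h_B(i)}\le1-2\eta .\tag{10}
$$
Let $\mathcal G=\{y:\sum_BR_B(y)\le1-\eta\}$. By (5), (10) and Minkowski's inequality, $\sum_B(R_B-e^{h_B(i)})$ has $L^q(P_i)$ norm at most $C_q\eta^2$. Therefore
$$
P_i(\mathcal G^c)\le(C_q\eta)^q\quad\text{for every }q,\tag{11}
$$
so this probability decays faster than any power of $L$.

By independent marking, split $\Phi\setminus\Phi_0$ into Poisson processes $\Phi_B$ with intensities $R_B\mathbb I_{\mathcal G}\,\mu$, and a remainder. Define
$$
f_B=\sum_{i<j;\ i,j\in B}\dot\gamma_{ij}f^{ij}_{R_B},\qquad\xi_B=I\Big(\frac{f_B}{R_B};\Phi_B\Big),\qquad\xi_*=I\Big(\frac{f-\mathbb I_{\mathcal G}\sum_Bf_B}{1-\eta};\Phi\setminus\Phi_0\Big).
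$$
We do this independently in each replicate and add the results. By (3), (7), (8) and Lemma 1(i),
$$
U=\mathbb E\Big[\sum_B\xi_B+\xi_*\;\Big|\;Z\Big].
$$

We bound $\xi_*$ by Lemma 1(iii). In $f-\sum_Bf_B$, the pair $(i,j)$ has $u=1-R_B$ if both sites belong to one block $B$, and $u=1$ otherwise. Suppose that $i\in B$ is not exceptional, so that $e^{h_B(i)}=1-3\eta$. For $j\in B$, Lemma 1(ii) gains a factor of at most $4\eta$. For $j\notin B$, we have $d_{ij}\ge\kappa L\ge1/\eta$. So we may take $a_i=C\eta$ for such $i$, and $a_i=C$ for exceptional $i$. For the remaining term $\mathbb I_{\mathcal G^c}\sum_Bf_B$, we may take $a_i=CP_i(\mathcal G^c)^{1/8}\le C\eta$. With (2), this gives $\mathbb E\xi_*^2\le C\eta N$.

Let $Y_B=(Z^0,\,Z^0\vee\max\Phi_B)$. The data are a function of $Z^0$, the $Y_B$ and the remainder. Given $Z^0$, the pairs $(\xi_B,Y_B)$ and the remainder are independent, and each $\xi_B$ is centred. Hence
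$$
\|U\|_2\le\Big(\sum_B\big\|\mathbb E[\xi_B\mid Y_B]\big\|_2^2\Big)^{1/2}+C\sqrt{\eta N}.\tag{12}
$$

### A.5 Comparing each piece with its block

Add to $\Phi_B$ an independent Poisson process with intensity $R_B\mathbb I_{\mathcal G^c}\,\mu$, and call the result $\Phi_B'$. Its intensity is exactly the translate of $\mu$ by $h_B$. Thus $Z'=\max\Phi_B'-h_B$ is a copy of the field, independent of $Z^0$.

Put $\xi_B'=I(f_B/R_B;\Phi_B')$. Let $Y_B'$ consist of $Z^0$ and the vector that equals $Z^0\vee(Z'+h_B)$ on $B$ and $Z^0$ elsewhere. For bounded $g$, we claim that
$$
\mathbb E[g(Y_B')\xi_B']=\mathbb E[g(Y_B')U_B(Z')].
$$
By the Mecke formula and Lemma 1(i), the left side is the expected increment of $g(Y_B')$ on adding a point $y$, integrated against $-\sum_{i<j;\,i,j\in B}\dot\gamma_{ij}\partial_i\partial_j\lambda(y-h_B)$. The increment depends only on the coordinates of $y$ in $B$. Integrate out the others and translate by $h_B$. The claim then follows from (3) and (7) for the design $B$, conditionally on $Z^0$. Consequently
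$$
\big\|\mathbb E[\xi_B'\mid Y_B']\big\|_2\le\|U_B\|_2 .\tag{13}
$$

It remains to remove the primes. The pairwise estimate used for (9), together with (11), gives
$$
\|\xi_B'\|_4\le L^b,\qquad\|\xi_B-\xi_B'\|_2\le CL^b\max_iP_i(\mathcal G^c)^{1/4}\le1/L .
$$
The event $Y_B\ne Y_B'$ requires a point of $\Phi_B$ to exceed $Z^0$ outside $B$, or an added point to exceed $Z^0$ in $B$. Its probability $p_B$ therefore satisfies
$$
p_B\le\frac1\eta\sum_{i\notin B}e^{h_B(i)}+\frac1\eta\sum_{i\in B}\int_{\mathcal G^c}R_B\,dP_i,
$$
where $i$ ranges over the replicate containing $B$. By (10) and (11), $\sum_Bp_B\le CL^{1-a}N$.

For any $\xi\in L^4$ and any $Y,Y'$ with $\Pr(Y\ne Y')=p>0$,
$$
\|\mathbb E[\xi\mid Y]\|_2^2\le\|\mathbb E[\xi\mid Y']\|_2^2+15\|\xi\|_4^2\,p^{1/4}.\tag{14}
$$
To see this, write $\mathbb E[\xi\mid Y]=\phi(Y)$, and let $\phi_t$ be $\phi$ clipped at $\pm t$. Then
$$
\|\xi-\mathbb E[\xi\mid Y']\|_2\le\|\xi-\phi_t(Y')\|_2\le\|\xi-\phi(Y)\|_2+\|\xi\|_4^2/t+2t\sqrt p .
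$$
Take $t=\|\xi\|_4\,p^{-1/4}$ and square.

There are at most $N$ blocks, so Hölder's inequality gives $\sum_BL^{2b}p_B^{1/4}\le CN/L^2$. Combining (9) and (12)–(14), we obtain
$$
\mathbb EU^2\le\sum_B\mathbb EU_B^2+C\eta^{1/2}N .\tag{15}
$$

### A.6 Completing the proof

For a max-stable field, the absolute regularity coefficient between disjoint finite sets $S_1,S_2$ is at most $4\sum_{i\in S_1,j\in S_2}(2-\vartheta_{ij})$, where $\vartheta_{ij}$ is the extremal coefficient (Dombry and Eyi-Minko, 2012, Cor. 2.2). Here $\vartheta_{ij}=2\Psi(\sqrt{\gamma_{ij}/2})$, with $\Psi$ the standard normal distribution function, so $2-\vartheta_{ij}\le e^{-\gamma_{ij}/4}$. For functions $g_1,g_2$ of the data on these sets, the covariance inequality of Davydov (1968) gives
$$
|\mathrm{Cov}(g_1,g_2)|\le C\|g_1\|_4\|g_2\|_4\Big(\sum_{i\in S_1,\,j\in S_2}e^{-\gamma_{ij}/4}\Big)^{1/2}.\tag{16}
$$
Blocks that are $k$ tiles apart are at distance at least $2k\kappa L\ge kL^{7/8}$, and their sizes are polynomial in $L$. So any functions $g_B$ of $Z_B$ satisfy
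$$
\sum_{B\ne B'}|\mathrm{Cov}(g_B,g_{B'})|\le L^{-2b-1}N\max_B\|g_B\|_4^2 .\tag{17}
$$
Since $\mathbb E[UU_B]=\mathbb EU_B^2$, equations (9), (15) and (17) give
$$
\mathbb E\Big(U-\sum_BU_B\Big)^2\le\mathbb EU^2-\sum_B\mathbb EU_B^2+\frac NL\le C\eta^{1/2}N=CL^{-c_0}N .
$$
Summing over the two coordinates of $\theta$ proves the theorem. ∎

## Appendix B: Proof of Theorem 3

From now on, constants in $O(\cdot)$ may depend on $L$, but not on $\theta$ or the design.

**Discretisation.** Use the thresholds $2^{-k}\mathbb Z\cap[-k,k]$. By (6), $q_t(X_B)$ is a signed sum of exponentials of linear combinations of nondegenerate Gaussian orthant probabilities. It is therefore real-analytic in $t$ and in the positions of the distinct sites. It is also positive.

Its score is $\tilde U_B=\mathbb E[U_B\mid X_B]$. By martingale convergence, $\mathbb E\|U_B\|^2-\mathbb E\|\tilde U_B\|^2$ decreases to zero as $k\to\infty$. This difference is continuous in $\theta$ and the positions, since the densities are smooth and (9) gives uniform integrability. The set $\Theta^+$ is compact, as is the set of $\delta$-separated configurations in a closed tile. By Dini's theorem, one $k$ makes the difference at most $\eta$ for all of them. Theorem 2, (9) and (17) then give
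$$
\mathbb E_\theta\|U-N\nabla\Lambda(\theta)\|^2\le CL^{-c_0}N,\qquad\mathbb E_\theta\|\nabla\Lambda(\theta)\|^2\le C/N .\tag{18}
$$

**Identifiability.** The upper bound on $J$ follows from (9). For the lower bound, at least $N/(2C_0)$ of the sites in (D2) have $n_i\le C$, by Markov's inequality. Greedily select $cN$ of these at mutual distances at least $1$. For large $L$, at least half are not exceptional, and we keep only these. Each lies in the same block as its partners $j,k$.

For a selected $i$, let $e_i=(\mathbb I(Z_i\vee Z_j\le0),\mathbb I(Z_i\vee Z_k\le0))'$. This is a function of $X_B$ with mean $(e^{-\vartheta_{ij}},e^{-\vartheta_{ik}})'$. The pair $(\log\gamma_{ij},\log\gamma_{ik})$ is an invertible linear function of $(\alpha,\alpha\log\rho)$, uniformly under (D2). Hence $\|\mathbb E_te_i-\mathbb E_\theta e_i\|\ge c\|t-\theta\|$ on $\Theta^+$.

Suppose $B$ contains $k_B$ selected sites. For a unit vector $u$, let $g_B=\sum_i(\partial_u\mathbb E_\theta e_i)'e_i$, summed over these sites. Then $\mathbb E[g_B\,u'\tilde U_B]\ge ck_B$, while $\mathrm{Var}(g_B)\le Ck_B$ by (16). Cauchy–Schwarz gives $\mathrm{Var}(u'\tilde U_B)\ge ck_B$. Summing over blocks shows that the eigenvalues of $J$ lie in an interval $[c_J,C_J]\subset(0,\infty)$ independent of $L$.

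At least $cN/L^2$ blocks contain a selected site. Pinsker's inequality therefore gives, for some $c_L>0$,
$$
\mathbb E_\theta\{\Lambda(\theta)-\Lambda(t)\}\ge c_L\|t-\theta\|^2 .\tag{19}
$$

**Expansion of $T$.** Let $\theta\in\Theta$. The summands of $\Lambda$ and their first three derivatives are $O(1)$. By (17), $\Lambda(t)$ and its first two derivatives have variance $O(1/N)$.

Choose $r>0$, depending on $L$, so that the ball of radius $r$ about $\theta$ lies in the interior of $\Theta^+$ and $\|\nabla^2\Lambda(t)-\nabla^2\Lambda(\theta)\|\le c_J/4$ on it. Put $x=c_Lr^2/64$ and
$$
\mathcal E=\Big\{\|\nabla^2\Lambda(\theta)+J(\theta)\|\le c_J/4,\ \ \sup_t|\Lambda(t)-\mathbb E_\theta\Lambda(t)|\le x\Big\}.
$$
Chebyshev's inequality on a finite net gives $\Pr_\theta(\mathcal E^c)=O(1/N)$. On $\mathcal E$ we have two facts:

* **(a)** By (19), every $t$ with $\Lambda(t)\ge\max\Lambda-2x$ is within $r/4$ of $\theta$.
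* **(b)** The eigenvalues of $-\nabla^2\Lambda$ lie in $[c_J/2,2C_J]$ throughout the ball.

Thus, on $\mathcal E$, $\nabla\Lambda(T)=0$ and $\|T-\theta\|\le2\|\nabla\Lambda(\theta)\|/c_J$. By Taylor's theorem, $\nabla\Lambda(\theta)-J(T)(T-\theta)$ is then of order
$$
\|\nabla\Lambda(\theta)\|\,\{\|\nabla\Lambda(\theta)\|+\|\nabla^2\Lambda(\theta)+J(\theta)\|\}.
$$
On $\mathcal E^c$ it is $O(1)$. Its expected norm is therefore $O(1/N)$, and (18) gives
$$
\mathbb E_\theta[N\|T-\theta\|^2\mathbb I_{\mathcal E}]\le C,\qquad\mathbb E_\theta\|U+NJ(T)(\theta-T)\|\le CL^{-c_0/2}\sqrt N+O(1).\tag{20}
$$

**The posterior.** First let $\pi$ be continuously differentiable on $\mathbb R^2$. Let $\varphi$ be the Gaussian density in the theorem, and let $F=\pi(\cdot\mid Z,S)/\varphi$. The $L^1$ Gaussian Poincaré inequality (Pisier, 1986) gives
$$
\int|F-1|\,\varphi\le CN^{-1/2}\int\|\nabla F\|\,\varphi .
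$$
Where $\pi>0$, we have $\nabla\log F=\nabla\log\pi+U+NJ(T)(\theta-T)$. Taking expectations and using (20), the expected total variation distance is at most
$$
CL^{-c_0/2}+O(N^{-1/2})\Big(1+\int\|\nabla\pi\|\Big).
$$

This expected distance equals the distance between two joint laws of $(Z,\theta)$: the true law, and the law with the same $Z$-marginal and the Gaussian conditional. Changing the prior by $\epsilon$ in total variation changes each law by at most $\epsilon$. Approximating a general $\pi$ by a smooth density supported in $\Theta$ completes the proof. ∎

## Appendix C: Proof of Theorem 1

Let $z_\tau=\Psi^{-1}(\tau)$ and $\nu_k=\{J(T)^{-1}\}_{kk}^{1/2}\in[c,C]$. The marginal $\tau$-quantiles of the Gaussian law in Theorem 3 are $\tilde\theta_k=T_k+z_\tau\nu_k/\sqrt N$.

**Lemma 2.** *Fix a large $L$ and $\varepsilon_1>0$. There are $C_1,N_0$ such that, if $W\ge(\log N_1)^{C_1}$, then some $\hat\theta^\circ\in\mathcal F_W$ satisfies*
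$$
\Pr\nolimits_\theta\big(\sqrt N\|\hat\theta^\circ-\tilde\theta\|>\varepsilon_1\big)=O(1/N)
$$
*for all $\theta\in\Theta$ and all admissible designs with $N_0\le N\le N_1$.*

*Proof.* We first build $F_1,F_2,F_3$ from additions, multiplications and maxima.

*The map $F_1$.* The input $\exp(-e^{-Z_j})$ is uniform on $[0,1]$. Ramps of width $N_1^{-3}$ therefore discretise all observations exactly, except on an event of probability $O(1/N)$. Let $F_1$ return the tensor product of the cell indicator with a vector containing $1$, the position, and the indicator of the discretised value. Each cell contains at most one site of a block. So the sum over a block records the positions of its sites and its *pattern*, meaning the occupied cells together with $X_B$.

*The map $F_2$.* There are $O(1)$ possible patterns. For each one, arbitrary points of the closed occupied cells are $\delta/2$-separated. Hence $\log q_t(X_B)$, its gradient and the block information matrix are real-analytic in a neighbourhood of a compact box of parameters and positions. Truncated Chebyshev expansions approximate them within $N_1^{-2}$ by polynomials of degree $O(\log N_1)$, with coefficients bounded by $N_1^{O(1)}$.

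Let $F_2$ identify the pattern by products of binary inputs and their complements. It returns the coefficients of the powers of $t$ in these polynomials, divided by $|B|$, and returns zero for an empty neighbourhood. The readout then consists of the coefficients of polynomials within $N_1^{-2}$ of $\Lambda$, $\nabla\Lambda$ and $J$ on $\Theta^+$.

*The map $F_3$.* Take a fixed finite net $\mathcal T\subset\Theta^+$ fine enough that $\max_{\mathcal T}\Lambda\ge\max\Lambda-x$ always holds. Average its points with weights proportional to $\{\Lambda(t)-\max_{\mathcal T}\Lambda+x\}_+$. On $\mathcal E$, fact (a) places this average within $r/2$ of $T$. The average is a continuous function of $O(1)$ bounded numbers, so a fixed polynomial approximates it within $r/8$.

From this starting point, iterate $t\mapsto t+\nabla\Lambda(t)/(2C_J)$, using the polynomial for $\nabla\Lambda$ and projecting onto $\Theta^+$. By fact (b), the exact map contracts the ball of radius $3r/4$ about $T$ by a factor of at most $1-c_J/(4C_J)$. After $O(\log N_1)$ steps, the iterate is within $O(N_1^{-2})$ of $T$. Evaluate the polynomial for $J$ there. Approximate each $z_\tau\nu_k$ within $\varepsilon_1/4$ by a fixed polynomial in the matrix entries, multiply by the input $N^{-1/2}$, and add the result to the iterate.

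*Conversion to ReLU networks.* These programs use at most $s=(\log N_1)^{O(1)}$ operations, on numbers bounded by $e^s$, and we may take $s\ge\log N_1$. ReLU networks compute additions and maxima exactly. They compute a product on $[-M,M]^2$ within $\epsilon$ using $O(\log(M/\epsilon))$ units and weights polynomial in $M$ (Yarotsky, 2017, Prop. 3). Take $M=2e^s$ and $\epsilon=e^{-s^3}$. Errors are amplified by at most $e^{O(s^2)}$ in total, including the two aggregations, and are therefore negligible. The width, depth and logarithms of the weights are $O(s^4)$. Padding with zeros and identity layers gives a member of $\mathcal F_W$. ∎

*Proof of Theorem 1.* We choose a large $M$, then a small $\varepsilon_1$, then $L$, and finally $N_0$, so that Theorem 3 and Lemma 2 hold with error $\varepsilon_1$. Below, $o(1)$ refers to $N_0\to\infty$ and is uniform in $\Omega$ and $N_1$. Define the truncated loss
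$$
\mathcal L_M(\hat\theta)=\sum_{k}\min\{\sqrt N\ell_\tau(\theta_k,\hat\theta_k),M\}.
$$

The class $\mathcal F_W$ has $O(W^3)$ parameters, and $\mathcal L_M$ is $e^{O(W^2)}$-Lipschitz in them, uniformly in the data. So these losses have a uniform $\varepsilon_1/4$-net of size $e^{O(W^5)}$. Since $K\ge W^6/\zeta$, Hoeffding's inequality shows that, with probability at least $1-\zeta/2$, all their empirical means are within $\varepsilon_1$ of their expectations.

By Lemma 2 and (20), $\mathbb E\mathcal L(\hat\theta^\circ)^2=O(1)$, since the loss is always $O(\sqrt N)$ and the exceptional events have probability $O(1/N)$. By Chebyshev's inequality, its empirical mean is within $\varepsilon_1$ of its expectation with probability at least $1-\zeta/2$. Since $\mathcal L_M\le\mathcal L$, on these two events every $\varepsilon_1$-minimiser $\hat\theta$ satisfies
$$
\mathbb E\mathcal L_M(\hat\theta)\le\mathbb E\mathcal L(\hat\theta^\circ)+3\varepsilon_1\le\mathbb E\mathcal L_M(\tilde\theta)+5\varepsilon_1+C/M+o(1).\tag{21}
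$$
The last step uses Lemma 2, the first bound in (20), and $(y-M)_+\le y^2/M$.

For standard normal $G$, let $g_M(a,\nu)=\mathbb E\min\{\ell_\tau(\nu G,a),M\}$. The function $g_\infty(\cdot,\nu)$ is convex, with a nondegenerate minimum at $z_\tau\nu$. As $M\to\infty$, $g_\infty-g_M$ tends to zero uniformly on $|a|\le\sqrt M$, and $g_M$ tends to infinity uniformly on $|a|>\sqrt M$. Hence, uniformly in $a\in\mathbb R$ and $\nu\in[c,C]$,
$$
g_M(a,\nu)-g_M(z_\tau\nu,\nu)\ge c\min\{(a-z_\tau\nu)^2,1\}-\epsilon(M),\qquad\epsilon(M)\to0 .
$$

By Theorem 3, replacing the posterior by its Gaussian approximation changes the expected truncated loss of any estimator by at most $2M\varepsilon_1$. Apply the last display with $a=\sqrt N(\hat\theta_k-T_k)$ and use (21):
$$
\mathbb E\min\{N\|\hat\theta-\tilde\theta\|^2,1\}\le C\{M\varepsilon_1+1/M+\epsilon(M)\}+o(1).
$$
Here $C$ does not depend on $L$, so the right side can be made arbitrarily small.

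Finally, with probability at least $1-\sqrt{\varepsilon_1}$, the total variation distance in Theorem 3 is at most $\sqrt{\varepsilon_1}$. On that event, comparing marginal distribution functions gives $\sqrt N\|\hat\theta^\star-\tilde\theta\|\le C\sqrt{\varepsilon_1}$. The triangle and Markov inequalities complete the proof. ∎

## Appendix D: Proof of Proposition 1

Under a minimum separation, $r_i$ is bounded below and $n_i$ is bounded above, so $w_i$ is bounded.

Poisson and Matérn cluster processes are ergodic and have bounded product densities of every order. For large $C_0$, the sites described in (D2) make up a fraction greater than $1/C_0$ of the process. Restriction to a window cannot increase $w_i$. By the ergodic theorem, it therefore suffices to show that $w_i^{1+\iota}$ has finite Palm expectation.

Choose $q\in(2+2\iota,3)$ with $p=q\beta/2<2$. The variable $n_i$ has finite Palm moments of all orders. By the Jensen and Hölder inequalities, it is enough to bound the Palm expectation of
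$$
\sum_{j\ne i}(1+d_{ij})^{-3}\min(1,d_{ij})^{q\alpha_1}r_i^{-p}r_j^{-p}.
$$
Use $r_i^{-p}\le1+\sum_{k\ne i}d_{ik}^{-p}\,\mathbb I(d_{ik}<1)$, do the same for $r_j$, and expand. The expectation of each term is bounded by a multiple of a Lebesgue integral. In the plane, $d^{-p}$ is locally integrable and $(1+d)^{-3}$ is integrable, so only two terms need attention.

If both factors equal $d_{ij}^{-p}$, the singularity is $d_{ij}^{-q(\beta-\alpha_1)}$, which is integrable because $q(\beta-\alpha_1)<2$. If both factors involve the same third site $k$, then $\max(d_{ik},d_{jk})\ge d_{ij}/2$, so
$$
d_{ik}^{-p}d_{jk}^{-p}\le2^pd_{ij}^{-p}(d_{ik}^{-p}+d_{jk}^{-p}),
$$
which is also locally integrable. ∎
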